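\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Isom}{Isom}
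\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ricci solitons on solvmanifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jablonski's theorem that a Ricci soliton with a transitive solvable group of isometries is isometric to a completely solvable solvsoliton, and is diffeomorphic to $\R^n$ unless it is flat. The proof does not use the Ricci flow, the Gordon--Wilson theory of isometry groups, the stratification of the variety of Lie brackets, or the structure theorems of Heber and Lauret. Its main tool is a least-squares problem for filtrations of the nilradical.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ is a \emph{Ricci soliton} if there are a constant $c$ and a smooth vector field $X$ with
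\begin{equation}\label{eqn: soliton}
\ric = cg+\mathcal L_Xg .
\end{equation}
These metrics generate the self-similar solutions of the Ricci flow. We study the case where $M$ is a \emph{solvmanifold}, that is, $M$ is connected and some solvable group of isometries acts transitively on it. Nothing is assumed about the isotropy of this group or about the fundamental group of $M$.

The basic examples are the \emph{solvsolitons}. These are solvable Lie groups with a left-invariant metric whose Ricci operator is
$$\Ric=c\Id+D$$
for a derivation $D$ of the Lie algebra. Their structure was determined by Lauret \cite{Lau11}, following the work of Heber \cite{Heb98} and Lauret \cite{Lau10} on Einstein metrics. Jablonski proved that, up to isometry, there are no other examples. Recall that a solvable Lie group is \emph{completely solvable} if every $\ad Y$ has only real eigenvalues.

\begin{thm}[{Jablonski \cite[Theorem 1.1]{Jab15a}}]\label{thm: main}
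Every Ricci soliton solvmanifold $M$ is isometric to a solvsoliton on a completely solvable Lie group. If $M$ is not flat, then it is simply connected and diffeomorphic to $\R^n$.
\end{thm}

\begin{remark*}
More precisely, we show that $M$ is a flat abelian group, possibly with a torus factor, when $c\geq0$, and a simply connected group when $c<0$.
\end{remark*}

The proof in \cite{Jab15a} has three stages. First, uniqueness for the Ricci flow \cite{CZ06,Kot10} and the Gordon--Wilson theory of groups in standard position \cite{GW88} produce a solvable group on which the soliton evolves by automorphisms. Next, the proof of Lauret's structure theorem is adapted to this group; that proof rests on the stratification of the space of brackets in \cite{Lau10}. Finally, simple connectivity is obtained from a detailed study of the original group as a modification of a completely solvable one, with further input from \cite{GW88} and \cite{Heb98}.

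Much has been done since. He, Petersen and Wylie \cite[Proposition A.4]{HPW15} observed that no flow is needed to see that $X$ normalizes the Killing fields. The structure theory was extended to all homogeneous expanding solitons in \cite{LL14,Jab14}, again by means of the stratification, and quotients were treated in \cite{Jab15b} by reduction to Theorem \ref{thm: main}. By B\"ohm and Lafuente's proof of the Alekseevskii conjecture \cite{BL23} (see also \cite{MW26}), every homogeneous expanding soliton is a solvmanifold. These works build on the machinery described above, and we know of no earlier proof of Theorem \ref{thm: main} which avoids it.

\subsection*{The present proof}
We use only the formula for the Ricci curvature of a left-invariant metric, basic facts about Killing fields, and textbook Lie theory. The three stages become the following.

\begin{enumerate}
\item We add the radical of the isometry algebra to the given solvable algebra. After correction by a Killing field, $X$ normalizes the sum. This presents $M$ as $S/\Gamma$ in such a way that $X$ generates automorphisms of $S$ fixing $\Gamma$ (Proposition \ref{prop: presentation}).
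\item Among the Lie filtrations of the nilradical, we take the one whose weights are closest to $(1,\dots,1)$ (Lemma \ref{lemma: filtration}). Two trace computations then give the structure of $S$ (Proposition \ref{prop: structure}).
\item As $\Gamma$ already lies in the group whose structure has been found, there are no two groups to compare, and $\Gamma$ is seen to be trivial in a few lines (Proposition \ref{prop: Gamma}).
\end{enumerate}

Stage (2) owes its plan to Lauret. Our operator $E$ plays the role of his $\beta+|\beta|^2\Id$, and the two trace computations are adapted from \cite[Theorem 4.8]{Lau11}; compare also \cite{LL14}. The filtration is a concrete form of Kempf's optimal destabilizing flag \cite{Kem78}, and its uniqueness is proved by Kempf's convexity argument. Such filtrations of algebras are studied in their own right in \cite{Jon24}. What we contribute to (2) is a direct derivation of the few properties that are needed. In particular, strict positivity of the weights, which is an input in \cite{Lau10,Lau11}, is not needed in advance. Stages (1) and (3) appear to be new.

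\subsection*{Other homogeneous Ricci solitons}
The remaining theorems announced in the introduction of \cite{Jab15a} have very short proofs from the same starting point. We include them, although Theorem \ref{thm: main} does not depend on them.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Jab15a}}]\label{thm: einstein}
If a connected homogeneous Ricci soliton is compact, or has a transitive semi-simple group of isometries, then it is Einstein.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Jab15a}}]\label{thm: semi-algebraic}
A connected homogeneous Ricci soliton is semi-algebraic with respect to its full isometry group. That is, if $\fg$ is the isometry algebra and $\fk$ the isotropy algebra at $p$, then on $T_pM=\fg/\fk$ the operator $\Ric-c\Id$ is the symmetric part of the map induced by a derivation of $\fg$ preserving $\fk$.
\end{thm}

\section{Preliminaries}\label{sec: preliminaries}

For an endomorphism $T$ of a Euclidean vector space we write $\sym T=\frac12(T+T^t)$ and $|T|^2=\tr TT^t$.

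\subsection*{Killing fields}
Let $M$ be connected and homogeneous. We denote by $\fg$ the Lie algebra of Killing fields on $M$. Since $M$ is complete, $\fg$ is the Lie algebra of $\Isom(M)$, up to the sign of the bracket. For $Y\in\fg$ and $p\in M$, the operator $(\nabla Y)_p$ is skew-symmetric, and $Y$ is determined by $Y_p$ and $(\nabla Y)_p$. Subtracting a Killing field from $X$ does not affect Eqn.~\ref{eqn: soliton}.

\subsection*{Solvable Lie algebras}
Let $\fs$ be a solvable Lie algebra with nilradical $\fn$. For $Y\in\fn$ the map $\ad Y$ is nilpotent. By Lie's theorem, $[\fs,\fs]\subset\fn$ and $\fn$ lies in the kernel of the Killing form. Moreover,
\begin{equation}\label{eqn: derivations}
T(\fs)\subset\fn\qquad\text{for all }T\in\Der(\fs),
\end{equation}
because the derived algebra of the solvable algebra $\R T\ltimes\fs$ is a nilpotent ideal of $\fs$.

Given an inner product on $\fs$, we put $\fa=\fn^\perp$ and
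$$\theta(A)=\ad A|_{\fn},\qquad \sigma(A)=\sym\theta(A)\qquad\text{for }A\in\fa .$$
The mean curvature vector $H\in\fa$ is defined by $\ip{H,Y}=\tr\ad Y$ for all $Y\in\fs$.

\subsection*{Ricci curvature}
Let $\{e_i\}$ be an orthonormal basis of $\fs$. By \cite[7.38]{Bes87}, the Ricci operator of the corresponding left-invariant metric is
\begin{equation}\label{eqn: Ric}
\Ric=\Ric^*-\sym\ad H,
\end{equation}
where $\Ric^*$ is the symmetric operator with
\begin{equation}\label{eqn: Ric star}
\ip{\Ric^*Y,Y}=\tfrac14\sum_{i,j}\ip{[e_i,e_j],Y}^2-\tfrac12|\ad Y|^2-\tfrac12\tr(\ad Y)^2 .
\end{equation}
We record two consequences. Summing over orthonormal bases $\{A_i\}$ of $\fa$ and $\{Z_i\}$ of $\fn$ gives
\begin{equation}\label{eqn: trace}
\tr\Ric^*=-\tfrac14\sum_{i,j}|[Z_i,Z_j]|^2-\tfrac14\sum_{i,j}|[A_i,A_j]|^2-\sum_i|\sigma(A_i)|^2 .
\end{equation}

Next, the endomorphisms of a Euclidean space $V$ act on bilinear maps $\mu:V\times V\to V$ by
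$$(T\cdot\mu)(Y,Z)=T\mu(Y,Z)-\mu(TY,Z)-\mu(Y,TZ).$$
This is a representation of $\mathfrak{gl}(V)$, and $T\cdot\mu=0$ exactly when $T$ is a derivation of $\mu$. For the inner product $\ip{\mu,\nu}=\sum_{i,j}\ip{\mu(e_i,e_j),\nu(e_i,e_j)}$, the actions of $T$ and $T^t$ are adjoint. Let $\mu$ be the bracket of $\fs$ and $B$ its Killing form. Eqn.~\ref{eqn: Ric star} says that $4\tr(\Ric^*T)=\ip{T\cdot\mu,\mu}-2\sum_iB(Te_i,e_i)$ for every $T$. Hence
\begin{equation}\label{eqn: pairing}
4\tr(\Ric^*T)=\ip{T\cdot\mu,\mu}\qquad\text{whenever }T(\fs)\subset\fn .
\end{equation}
In particular, $\tr(\Ric^*T)=0$ for every $T\in\Der(\fs)$.

\section{General homogeneous setting}\label{sec: general}

Let $M$ be a connected homogeneous Ricci soliton, and fix $p\in M$.

\begin{lemma}[{\cite[Proposition A.4]{HPW15}}]\label{lemma: normalizes}
The map $Y\mapsto[X,Y]$ is a derivation of $\fg$.
\end{lemma}

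\begin{proof}
A Killing field $Y$ preserves both $g$ and $\ric$, so
$$\mathcal L_{[X,Y]}g=\mathcal L_X\mathcal L_Yg-\mathcal L_Y(\ric-cg)=0.$$
Thus $[X,\fg]\subset\fg$, and the claim follows from the Jacobi identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: semi-algebraic} (after \cite{HPW15})]
Subtract a Killing field so that $X_p=0$. Then $D=-2[X,\cdot\,]$ is a derivation of $\fg$ preserving $\fk$. For $Y,Z\in\fg$ we have $(\mathcal L_Xg)(Y,Z)=\frac12g(DY,Z)+\frac12g(Y,DZ)$ at $p$, and we substitute this in Eqn.~\ref{eqn: soliton}.
\end{proof}

\section{Semi-simple and compact homogeneous spaces}

This section is not used in the sequel.

\begin{proof}[Proof of Theorem \ref{thm: einstein}]
The scalar curvature is constant, so $h=\ric-cg=\mathcal L_Xg$ is divergence free by the contracted Bianchi identity. The field $V=(\Ric-c\Id)X$ therefore satisfies
$$\dv V=\ip{h,\nabla X}=\tfrac12|h|^2 .$$
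If $M$ is compact, integration gives $h=0$; this argument is classical.

Now let $\fl\subset\fg$ be the algebra of a transitive semi-simple group. The cocycle $[X,\cdot\,]:\fl\to\fg$ is a coboundary by Whitehead's lemma. After subtracting a Killing field we may thus assume that $X$, and hence $V$, commutes with $\fl$. Take a reductive decomposition $\fl=(\fl\cap\fk)\oplus\fp$, a basis $\{Z_i\}$ of $\fp$ which is orthonormal at $p$, and $Y\in\fp$ with $Y_p=V_p$. At $p$ we have $\nabla_{Z_i}V=\nabla_YZ_i=[Y,Z_i]+\nabla_{Z_i}Y$. Since $\nabla Y$ is skew-symmetric and $[Y,\fl\cap\fk]\subset\fp$,
$$(\dv V)_p=\sum_ig([Y,Z_i],Z_i)_p=\tr\ad_{\fl}Y=0 .$$
So $h$ vanishes at $p$, and by homogeneity everywhere.
\end{proof}

\section{Solvmanifolds}\label{sec: solvmanifolds}

From now on $M$ is a Ricci soliton solvmanifold. Theorem \ref{thm: main} is invariant under scaling, so we assume that either $c\geq0$ or $c=-1$.

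\subsection*{A presentation adapted to the soliton}
The given solvable group need not be normalized by any soliton field; see \cite[Section 7]{Jab15a}. We begin by replacing it with one that is.

\begin{prop}\label{prop: presentation}
There are a simply connected solvable Lie group $S$ with a left-invariant metric, a discrete subgroup $\Gamma<S$, and a derivation $D$ of the Lie algebra $\fs$ of $S$ such that
\begin{enumerate}
\item[(i)] right translations by $\Gamma$ are isometries, and $M$ is isometric to $S/\Gamma$;
\item[(ii)] $\Ric=c\Id+\sym D$ on $\fs$;
\item[(iii)] the automorphisms of $S$ with differential $e^{tD}$ fix $\Gamma$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
The closure in $\Isom(M)$ of a transitive solvable group is a transitive solvable Lie group. So there is a solvable subalgebra $\fr\subset\fg$ whose values at $p$ span $T_pM$. Let $\fq$ be the radical of $\fg$. The derivation $[X,\cdot\,]$ of Lemma \ref{lemma: normalizes} preserves $\fq$ and induces a derivation of the semi-simple algebra $\fg/\fq$, which must be inner. After subtracting a Killing field from $X$, we therefore have $[X,\fg]\subset\fq$. Then $X$ normalizes the solvable algebra
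$$\ff=\fr+\fq .$$
Subtracting an element of $\fr$, we keep this property and also arrange that $X_p=0$.

Let $\fn(\ff)$ be the nilradical of $\ff$, and let $\ff_p$ consist of the fields in $\ff$ vanishing at $p$. For $Y\in\ff_p$, the map induced by $\ad Y$ on $\ff/\ff_p=T_pM$ is $-(\nabla Y)_p$. If also $Y\in\fn(\ff)$, this map is both skew-symmetric and nilpotent, so it vanishes and $Y=0$. Hence $\ff_p$ has a vector space complement $\fm$ in $\ff$ which contains $\fn(\ff)$. By Eqn.~\ref{eqn: derivations}, both $[\ff,\ff]$ and $[X,\ff]$ lie in $\fn(\ff)$. So $\fm$ is a solvable subalgebra normalized by $X$, and evaluation $\fm\to T_pM$ is bijective.

Integrate $\fm$ to an isometric action of a simply connected group $S$. The orbit of $p$ is open. It then contains a ball of fixed radius about each of its points, so it is also closed and equals $M$. Thus $x\mapsto x\cdot p$ is a covering $S\to M=S/\Gamma$, where $\Gamma$ is the discrete stabilizer of $p$. Pulling back $g$ gives (i).

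The fields in $\fm$ lift to the right-invariant fields of $S$, so the lift $\widetilde X$ of $X$ acts on these by a derivation. As $S$ is simply connected, the same derivation is induced by the generator $Z$ of a one-parameter group $\Phi_t$ of automorphisms of $S$. The difference $\widetilde X-Z$ commutes with all right-invariant fields, so it is left-invariant. It vanishes at $e$, and hence $\widetilde X=Z$. Define $D$ by $(d\Phi_t)_e=e^{tD/2}$. Then (ii) is Eqn.~\ref{eqn: soliton}, lifted to $S$ and evaluated at $e$. Since $X_p=0$, the field $\widetilde X$ vanishes on the fiber $\Gamma$ over $p$, which gives (iii).
\end{proof}

We fix this presentation, use the notation of Section \ref{sec: preliminaries} for $\fs$, and put
$$F=D+\ad H\in\Der(\fs).$$
By Eqns.~\ref{eqn: Ric} and \ref{eqn: pairing},
\begin{equation}\label{eqn: F}
\Ric^*=c\Id+\sym F,\qquad \tr(\Ric^*F)=0 .
\end{equation}

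\subsection*{The optimal filtration of the nilradical}
A basis $e_1,\dots,e_m$ of $\fn$ and real \emph{weights} $w_1,\dots,w_m$ define a \emph{filtration}
$$\fn_t=\operatorname{span}\{e_i : w_i\geq t\},\qquad t\in\R .$$
We call a basis \emph{adapted} to a filtration if it defines the filtration in this way. Writing $\fn_{>t}=\bigcup_{s>t}\fn_s$, one obtains the adapted bases by choosing, for each $t$, a basis of a complement of $\fn_{>t}$ in $\fn_t$. The weight $t$ thus occurs $\dim\fn_t/\fn_{>t}$ times, and so
$$q=\sum_i(w_i-1)^2$$
depends only on the filtration. A \emph{Lie filtration} is one with $[\fn_s,\fn_t]\subset\fn_{s+t}$ for all $s,t$. In an adapted basis with $[e_i,e_j]=\sum_k\mu_{ij}^ke_k$, this means that
\begin{equation}\label{eqn: cone}
w_k\geq w_i+w_j\qquad\text{whenever }\mu_{ij}^k\neq0 .
\end{equation}

\begin{lemma}\label{lemma: filtration}
Exactly one Lie filtration of $\fn$ minimizes $q$, and every derivation of $\fn$ preserves it. Take an orthonormal basis adapted to this filtration and define $Ee_i=w_ie_i$. Then
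$$E\geq0,\qquad \tr E^2=\tr E,\qquad \tr ET=\tr T\quad\text{for all }T\in\Der(\fn).$$
\end{lemma}

\begin{proof}
For each basis, Eqn.~\ref{eqn: cone} defines a closed convex cone of weights in $\R^m$. The cone depends only on which $\mu_{ij}^k$ vanish, so only finitely many cones occur. Hence $q$ attains its minimum.

Any two filtrations have a common adapted basis. To recall why, let $0=U_0\subset U_1\subset\cdots$ and $0=V_0\subset V_1\subset\cdots$ be their subspaces, and choose a complement $W_{ij}$ of $(U_{i-1}\cap V_j)+(U_i\cap V_{j-1})$ in $U_i\cap V_j$. By induction, $U_i\cap V_j=\sum_{k\leq i,\,l\leq j}W_{kl}$. If $d_{ij}=\dim (U_i\cap V_j)$, then $\dim W_{ij}=d_{ij}-d_{i-1,j}-d_{i,j-1}+d_{i-1,j-1}$, and these numbers add up to $m$. So bases of the $W_{ij}$ together form the required basis.

In a common adapted basis, the weights of two minimizers lie in the same convex cone. As $q$ is strictly convex, they coincide. The minimizer is therefore unique. It is then preserved by all automorphisms of $\fn$, and so by all derivations.

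In particular each $\fn_t$ is an ideal, so $w_k\geq\max(w_i,w_j)$ whenever $\mu_{ij}^k\neq0$. It follows that the weights $\max(w_i,0)$ also satisfy Eqn.~\ref{eqn: cone}. They would lower $q$ if some $w_i$ were negative, so $E\geq0$.

The weights $(1+\varepsilon)w_i$ satisfy Eqn.~\ref{eqn: cone} for $|\varepsilon|<1$. Differentiating $q$ at $\varepsilon=0$ gives $\tr E^2=\tr E$.

Finally, let $T\in\Der(\fn)$. Grouping the generalized eigenspaces of $T$ by the real part $\lambda$ of the eigenvalue gives a real decomposition $\fn=\bigoplus\fn^\lambda$ with $[\fn^\lambda,\fn^{\kappa}]\subset\fn^{\lambda+\kappa}$. Each $\fn_t$ is $T$-invariant, so it is the sum of its intersections with the $\fn^\lambda$. Hence there is an adapted basis, not necessarily orthonormal, with $e_i\in\fn^{\lambda_i}$. In this basis the weights $w_i+\varepsilon\lambda_i$ satisfy Eqn.~\ref{eqn: cone} for all $\varepsilon\in\R$, and differentiating $q$ gives $\sum w_i\lambda_i=\sum\lambda_i$. Since $T$ is block triangular with respect to the eigenspaces of $E$,
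\[
\tr ET=\sum_t t\,\tr\big(T\text{ on }\fn_t/\fn_{>t}\big)=\sum_iw_i\lambda_i=\sum_i\lambda_i=\tr T .\qedhere
\]
\end{proof}

\begin{remark*}
The last identity is the one that defines Nikolayevsky's pre-Einstein derivation \cite{Nik11}. The lemma does not assert that $E$ is a derivation; that will come from the soliton equation.
\end{remark*}

\subsection*{The structure of $\fs$}

\begin{prop}\label{prop: structure}
If $c\geq0$, then $\fn$ and $\fa$ are abelian and $\sigma=0$. If $c=-1$, then
\begin{enumerate}
\item[(i)] $\sym F$ is a derivation of $\fs$ which is zero on $\fa$ and positive definite on $\fn$;
\item[(ii)] $\fa$ is abelian, and the maps $\theta(A)$ and $\theta(A)^t$, for $A\in\fa$, form a commuting family of derivations of $\fn$;
\item[(iii)] $|\sigma(A)|=|A|$ for all $A\in\fa$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Case $c\geq0$.} Eqn.~\ref{eqn: F} gives $|\Ric^*|^2=c\tr\Ric^*$, which is at most zero by Eqn.~\ref{eqn: trace}. So $\Ric^*=0$, and every term in Eqn.~\ref{eqn: trace} vanishes.

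\medskip

\textbf{Case $c=-1$.} Extend the operator $E$ of Lemma \ref{lemma: filtration} to $\fs$ by zero on $\fa$.

\smallskip

\emph{Step 1: $E=\sym F$, and $E$ is a derivation of $\fs$.} Complete the orthonormal adapted basis of $\fn$ by an orthonormal basis of $\fa$, whose members get weight $0$. Then Eqn.~\ref{eqn: cone} holds on all of $\fs$. For $e_i\in\fa$ and $e_j\in\fn$, this is because $\theta(e_i)$ preserves the filtration. For $e_i,e_j\in\fa$, it is because all weights are non-negative. By Eqn.~\ref{eqn: pairing},
\begin{equation}\label{eqn: estimate}
4\tr(\Ric^*E)=\sum_{i,j,k}(w_k-w_i-w_j)(\mu_{ij}^k)^2\geq0 .
\end{equation}
Eqn.~\ref{eqn: F} gives $|\sym F|^2=\tr F$. Since $F(\fs)\subset\fn$, Lemma \ref{lemma: filtration} applied to $F|_\fn$ gives $\tr EF=\tr F$. Together with $\tr E^2=\tr E$, these yield
$$|E-\sym F|^2=\tr E-\tr EF=-\tr(\Ric^*E)\leq0 .$$
So $E=\sym F$, and each term of the sum in Eqn.~\ref{eqn: estimate} is zero. The latter says that $E\cdot\mu=0$.

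\smallskip

\emph{Step 2: the kernel of $E$ acts normally on its image.} As $E$ is a non-negative symmetric derivation, $\fs$ is the orthogonal sum of the subalgebra $\fu=\ker E\supset\fa$ and the ideal $\fv=\operatorname{im}E\subset\fn$. Let $\nu$ be the bracket of $\fv$. For $Y\in\fu$, the map $\rho(Y)=\ad Y|_\fv$ is a derivation of $\nu$ which commutes with $E|_\fv$. Put $\rho_i=\rho(Y_i)$ for an orthonormal basis $\{Y_i\}$ of $\fu$, and let
$$C=\sum_i[\rho_i,\rho_i^t],$$
extended by zero on $\fu$. On $\fv$ the operator $\Ric^*=E-\Id$ commutes with each $\rho_i$, so $\tr(\Ric^*C)=0$. We now apply Eqn.~\ref{eqn: pairing} to $C$. The map $C\cdot\mu$ vanishes on $\fu\times\fu$, equals $C\cdot\nu$ on $\fv\times\fv$, and sends $(Y,Z)\in\fu\times\fv$ to $[C,\rho(Y)]Z$. Using $\rho_i\cdot\nu=0$, we get
$$0=2\sum_i\tr\big([C,\rho_i]\rho_i^t\big)+\ip{C\cdot\nu,\nu}=2|C|^2+\sum_i|\rho_i^t\cdot\nu|^2 .$$
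Thus $C=0$, and every $\rho(Y)^t$ is a derivation of $\fv$.

By Lie's theorem and Gram--Schmidt, $\fv\otimes\mathbb C$ has a unitary basis in which all $\rho_i$ are upper triangular. The first diagonal entry of $C$ is then $\sum_i\sum_{l>1}|(\rho_i)_{1l}|^2$, so the first row of each $\rho_i$ vanishes off the diagonal. Continuing row by row, we find that all $\rho_i$ are diagonal. Hence the maps $\rho(Y)$ and $\rho(Y)^t$, for $Y\in\fu$, form a commuting family.

\smallskip

\emph{Step 3: $\fu=\fa$ and $\fv=\fn$.} For $Y\in\fu\cap\fn$ the map $\rho(Y)$ is nilpotent and diagonalizable, hence zero. So $\fn=(\fu\cap\fn)\oplus\fv$ is a direct sum of Lie algebras. Suppose that the first summand is not zero. It is nilpotent, so its lower central series is a Lie filtration with weights $d_i\geq1$. Use the weights $\varepsilon d_i$ on this summand in place of $0$, and keep the basis and weights on $\fv$. For small $\varepsilon>0$ this is a Lie filtration of $\fn$ with smaller $q$, a contradiction.

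\smallskip

Therefore $\fv=\fn$ and $\fu=\fa$, and $[\fa,\fa]\subset\fu\cap\fn=0$. Steps 1 and 2 now give (i) and (ii). For $A\in\fa$, Eqns.~\ref{eqn: F} and \ref{eqn: Ric star} give
$$-|A|^2=\ip{\Ric^*A,A}=-\tfrac12|\theta(A)|^2-\tfrac12\tr\theta(A)^2=-|\sigma(A)|^2,$$
which is (iii).
\end{proof}

\subsection*{Passing to a completely solvable group}
It remains to discard the skew-symmetric parts of the $\theta(A)$. This device is well known; compare \cite[Corollary 4.10]{Lau11}.

\begin{prop}\label{prop: completely solvable}
The manifold $S$ is diffeomorphic to $\R^n$ and isometric to a solvsoliton on a completely solvable group $S'$. If $c\geq0$, it is isometric to Euclidean space.
\end{prop}

\begin{proof}
Statement (ii) of Proposition \ref{prop: structure} also holds when $c\geq0$, since then $\theta(A)^t=-\theta(A)$. So in both cases the $\sigma(A)$ are commuting derivations of $\fn$. Let $\fs'=\fa\ltimes_\sigma\fn$, with the same inner product as $\fs=\fa\ltimes_\theta\fn$, and let $S'$ be its simply connected group. For $A\in\fa$ and $Y\in\fn$, the map $\ad_{\fs'}(A+Y)$ is zero on $\fs'/\fn$ and agrees with the symmetric map $\sigma(A)$ on the quotients of the lower central series of $\fn$. Thus $S'$ is completely solvable.

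Let $N$ be the simply connected group of $\fn$, so that $\exp:\fn\to N$ is a diffeomorphism, and let $\omega$ be its left Maurer--Cartan form. The map $(x,A)\mapsto x\exp A$ identifies each of the semi-direct products $S$ and $S'$ with $N\times\fa\cong\R^n$. Their metrics become
$$|e^{-\theta(A)}\omega|^2+|dA|^2\qquad\text{and}\qquad|e^{-\sigma(A)}\omega|^2+|dA|^2 .$$
These are equal, because $\theta(A)-\sigma(A)$ is skew-symmetric and commutes with $\sigma(A)$. So $S$ and $S'$ are isometric and have the same Ricci operator on $\fa\oplus\fn$.

If $c\geq0$, then $\fs'$ is abelian and $S'$ is Euclidean space. If $c=-1$, then $\Ric=-\Id+D'$ with $D'=\sym F-\sym\ad H$. The derivation $\sym F$ vanishes on $\fa$, so on $\fn$ it commutes with each $\theta(A)$. Being symmetric, it also commutes with each $\sigma(A)$. Hence $D'$ vanishes on $\fa$, and $D'|_\fn=(\sym F)|_\fn-\sigma(H)$ is a derivation of $\fn$ commuting with $\sigma(\fa)$. This means that $D'\in\Der(\fs')$.
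\end{proof}

\section{Simple connectivity}

We now descend from $S$ to $M=S/\Gamma$.

\begin{prop}\label{prop: Gamma}
If $c=-1$, then $\Gamma$ is trivial.
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma$. By Proposition \ref{prop: presentation} (i), the automorphism $\Ad(\gamma)$ is orthogonal. It preserves the linear form $\tr\ad$, so it fixes $H$, and $\gamma$ commutes with $\exp(tH)$. The stabilizer of $\gamma$ in $\Aut(S)$ is a closed subgroup. Its Lie algebra contains $\ad H$, as we have just seen, and contains $D$ by Proposition \ref{prop: presentation} (iii). So it contains $F$.

Since $F(\fs)\subset\fn$, the transpose $F^t$ vanishes on $\fa$. Proposition \ref{prop: structure} (i) then shows that $F$ is zero on $\fa$ and injective on $\fn$. Write $\gamma=\exp Y\exp A$ with $Y\in\fn$ and $A\in\fa$. For all $t$ we have
$$\exp Y\exp A=\exp(e^{tF}Y)\exp A,$$
so $FY=0$ and hence $Y=0$. Now $\Ad(\gamma)|_\fn=e^{\theta(A)}$ is orthogonal, so $e^{2\sigma(A)}=e^{\theta(A)^t}e^{\theta(A)}=\Id$. Thus $\sigma(A)=0$, and $A=0$ by Proposition \ref{prop: structure} (iii).
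\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $c=-1$, then $M=S$ by Proposition \ref{prop: Gamma}, and Proposition \ref{prop: completely solvable} gives all the assertions.

If $c\geq0$, then $S$ is Euclidean space and $M$ is flat. Each deck transformation $x\mapsto x\gamma$ has constant displacement $d(x,x\gamma)=d(e,\gamma)$, and a Euclidean isometry of bounded displacement is a translation. So $M$ is the quotient of $\R^n$ by a discrete group of translations. This is an abelian, hence completely solvable, Lie group with a flat invariant metric, and it is a solvsoliton because $\Ric=0$.
\end{proof}

\end{document}
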